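# Parallel Batch-Dynamic Nearest Neighbor Search Without Global Assumptions

Claude

*Autonomous unpublished manuscript*

## Abstract

Metric skip lists and cover trees answer exact nearest neighbor queries in logarithmic time when the whole data set has a constant expansion rate. One outlier is enough to violate this assumption, and on general inputs these structures take quadratic work to build.

In this paper, we show that the assumption is needed only at the query point. For **any** $n$ points in **any** metric space, our data structure is built in $O(n\log n)$ expected work and $O(\log^2 n)$ span. It supports batches of insertions and deletions in $O(\log n)$ amortized expected work per point and $O(\log^2 n)$ span, against an adaptive adversary. Its answers are always exact. With high probability, every query around which the data has constant expansion receives its $k$ nearest neighbors in $O(\log n+k)$ work. The construction and update work are optimal.

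Even under global constant expansion, this improves the $O(\log^3 n)$ span and $O(k\log n)$ query cost of the parallel metric skip list of Ding, Garg, Gu and Sun (SPAA 2026), and it provides parallel updates, which they left open. The main ingredients are a hierarchy of overlapping balls whose unused parts may become outdated, and a charging lemma, valid in every metric space, that bounds the cost of reviving them.

| | Parallel cover tree [13] | Parallel metric skip list [8] | **This paper** |
|---|---|---|---|
| Assumption for construction | Constant expansion everywhere, bounded aspect ratio | Constant expansion everywhere | **None** |
| Assumption for a query $q$ | As above | As above | **Constant expansion at $q$** |
| Expected construction work | $O(n\log n)$ | $O(n\log n)$ | $O(n\log n)$ |
| Construction span | $O(\log^3 n\log\log n)$ | $O(\log^3 n)$ | $O(\log^2 n)$ |
| Parallel updates, expected work per point | $O(\log n)$, same assumptions | Open | $O(\log n)$ amortized, **no assumption** |
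| $k$-nearest neighbor query | $O(\log n)$ for $k=1$ | $O(k\log n)$ expected | $O(\log n+k)$ *whp* |
| Space | $O(n)$ | $O(n\log n)$ | $O(n\log n)$ expected |

**Table 1.** Parallel data structures for exact nearest neighbor search in metric spaces.

## 1 Introduction

Exact nearest neighbor search (NNS) in a general metric space can require a distance evaluation for every data point. Fast algorithms therefore need some assumption. The standard one, due to Karger and Ruhl [17], is a constant *expansion rate*: doubling the radius of any ball multiplies the number of data points in it by at most a constant. It underlies both the metric skip list [17] and the cover tree [2, 10]. Gu et al. [13] parallelized cover trees under the additional assumption of a bounded aspect ratio. Ding et al. [8] avoided that second assumption by parallelizing the construction of metric skip lists, and posed parallel updates as an open problem.

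The remaining assumption is fragile, because it must hold at every center. A single distant outlier can raise the expansion rate to $\Omega(n)$. For a more serious example, take $n/2$ evenly spaced points on a unit segment, and add $n/2$ noise points at distance 2 from each other and from the segment. The data expands at a constant rate around every query on the segment, so these queries should be easy. However, a cover tree or a metric skip list would expose two nearly coincident noise points if they existed, and ruling this out takes $\Omega(n^2)$ distance evaluations. For a dynamic set the assumption is stronger still, since it must hold after every update.

This raises the question of whether the cost of a query can depend only on the expansion *around that query*, while construction and updates are fast on *all* inputs. We show that it can, with optimal work and polylogarithmic span.

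The first difficulty is that an algorithm with near-linear work cannot organize all of the data. It must give up on some regions without knowing the queries. Our structure is a hierarchy of overlapping balls that hold geometrically decreasing numbers of points. Each ball samples a constant number of candidate sub-balls and discards those that fail a counting test. We prove that if the data expands slowly around $q$, then on each level some candidate near $q$ passes the test (Sec. 3).

The second difficulty is that updates can make a region switch repeatedly between useful and useless. Rebuilding the hierarchy below a ball whenever it has changed substantially leads to a bound of $O(\log^2 n)$ per update. Instead, we keep abandoned balls, stop sending updates to them, and bring them up to date if they are needed again (Sec. 4). One update may lie in arbitrarily many abandoned balls, so the usual packing argument does not bound this cost. We replace it with a potential argument that holds in every metric space (Sec. 5).

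To state the result, fix an integer parameter $c\ge2$. For a query $q$, let $\rho(q)$ be the smallest integer $\rho\ge1$ such that

$$|S\cap B(q,2r)|\le c\cdot\max\{\rho,\ |S\cap B(q,r)|\}\qquad\text{for all } r>0. \tag{1}$$

This number is defined for every data set $S$ and every query. Constant expansion at $q$ means that $\rho(q)=O(\log n)$ for a constant $c$.

**Theorem 1.1.** *For every $c\ge2$ there is a randomized data structure that maintains a set $S$ of $n$ points from an arbitrary metric space in $c^{O(1)}n\log n$ expected space, with the following guarantees.*

1. *It is built in $c^{O(1)}n\log n$ expected work and $c^{O(1)}\log^2 n$ span.*
2. *A batch of insertions and deletions takes $c^{O(1)}\log n$ amortized expected work per point and $c^{O(1)}\log^2 n$ span.*
3. *A query always returns the exact $k$ nearest neighbors of $q$. With high probability, simultaneously for all $q$ and $k$, it takes $c^{O(1)}(\log n+k+\rho(q))$ work.*

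*The guarantees hold even if each operation is chosen with knowledge of all earlier random choices.*

In Sec. 6 we show that the construction and update work are optimal for constant $c$, and that a polynomial dependence on $c$ is necessary. The exponents of $c$ in our bounds are large, and we have not optimized them. Sec. 7 gives applications, including $k$-NN graph construction.

## 2 Preliminaries

A statement holds **with high probability** (*whp*) if it fails with probability at most $n^{-\gamma}$, for an arbitrary constant $\gamma$ chosen in advance. In cost bounds, $\log n$ stands for $\log(n+2)$.

**Computational Model.** We measure work and span in the binary-forking model with test-and-set [3]. In this model a parallel loop, filter or sum over $N$ items takes $O(N)$ work and $O(\log N)$ span. The metric space $(X,d)$ is accessed only through distance evaluations, each of unit cost. A deletion is specified by a pointer to the point. We may keep a deleted point and evaluate distances to it.

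**Local Expansion.** Let $B(p,r)$ be the closed ball in $X$. For a finite set $A$, let $r_A(p,\mu)$ be the distance from $p$ to its $\mu$-th nearest point in $A$. The point $p$ counts if it belongs to $A$, and the value is $\infty$ if $|A|<\mu$. Ties are broken by identifiers.

Karger and Ruhl require, at every center, that a ball with at least $\rho$ points grows by a factor of at most $c$ when its radius doubles. If the distances from $q$ are distinct, (1) is this condition at the single center $q$. Also, if $S\cup\{q\}$ has expansion rate $c/2$ with no threshold, as assumed for cover trees, then $\rho(q)=1$. We use (1) only through the following lemma.

**Lemma 2.1.** *If $\max\{2,\rho(q)\}\le\mu\le|S|$, then $|S\cap B(q,203\,r_S(q,\mu))|\le c^8\mu$.*

*Proof.* Since $r_S(q,\mu)>0$, the ball of radius $\frac{203}{256}r_S(q,\mu)$ holds fewer than $\mu$ points. Apply (1) eight times. ∎

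**Epochs.** We use global rebuilding [22]. An *epoch* starts with an empty structure and inserts all $n$ current points as its first batch. It then accepts at most $n/2$ further updates. A batch that would exceed this limit is applied directly to the point set and starts a new epoch. The initial size of the new epoch is at most three times the number of updates since the previous rebuild. It therefore suffices to bound the total expected work of one epoch by $c^{O(1)}n\log n$.

From now on we consider one epoch, and $n$ is its initial size. Our high-probability guarantee covers the whole epoch. Let $S_\tau$ be the set after batch $\tau$, with $S_0=\emptyset$. Then $n/2\le|S_\tau|\le 3n/2$ for $\tau\ge1$.

An *event* is one insertion or deletion. Its time is the number of its batch, and its location is the point concerned. There are at most $U=3n/2$ events. Each point stores its insertion and deletion times, so membership in any $S_\tau$ can be tested in constant time. A point that is deleted and inserted again is treated as a new point.

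**Notation.** Tab. 2 lists the parameters. The constant $C$ depends only on $\gamma$.

| Symbol | Meaning |
|---|---|
| $\ell=\lceil C\log n\rceil$ | Sampling parameter |
| $g=16c^8$ and $b=g^4$ | Size ratios within a level and between levels |
| $m_i=b^i\ell$ | Size parameter of level $i$ |
| $L$ | The largest $i\ge1$ with $10m_i\le n$, or 1 if there is none |

**Table 2.** Parameters of an epoch.

If $L=1$, our structure is a single list of $c^{O(1)}\log n$ points, and Thm. 1.1 is immediate. We therefore assume $L\ge2$. Then $b^L\le n$ and $10m_L\le n<10bm_L$.

## 3 The Lazy Ball DAG

This section defines the data structure and shows that two invariants imply the query bound. Sec. 4 shows how to maintain the invariants.

### 3.1 Cells and Versions

A **cell** $u$ has a level in $\{1,\dots,L\}$, a center $p_u$ and a radius $R_u$, none of which ever changes. Its ball is $B_u=B(p_u,R_u)$. The **clearance** of a point $q$ in $u$ is
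$$\mathrm{cl}_u(q)=R_u-d(q,p_u).$$
Every point within distance $\mathrm{cl}_u(q)$ of $q$ lies in $B_u$. The only cell on level $L$ is the *root*, whose ball is $X$ and whose clearance is infinite.

Each cell has an append-only **log** of events located in its ball. It also has a list of children on the next lower level. A cell may have several parents, or none. A **version** of a cell is an immutable node that points to the cell and to one version of each of its children at that moment. Queries traverse versions, starting at the newest version of the root.

### 3.2 Choosing the Children

Suppose that a cell $u$ on level $i\ge2$ chooses its children at time $s$. Let $M=S_s\cap B_u$, and write
$$m=m_{i-1},\qquad \mu_h=g^hm\quad(0\le h\le4).$$
Thus $\mu_4=m_i$. Lemma 4.3 will show that $|M|\le15b^2m$.

**Sampling.** Form $Q$ by including each point of $M$ independently with probability $\ell/m$. If $|Q|>30b^2\ell$, discard it and set $Q=\emptyset$. For $x\in M$ and $0\le h\le3$, define
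$$t_h(x)=r_Q(x,2g^h\ell).$$
The sample is **faithful** if it was not discarded and, for all such $x$ and $h$,
$$r_M(x,\mu_h)\le t_h(x)\le r_M(x,4\mu_h).$$

**Lemma 3.1.** *The sample is faithful with probability at least $1-(8|M|+1)e^{-\ell/3}$.*

*Proof.* Consider the sample before any discarding. The lower bound on $t_h(x)$ can fail only if at least $2g^h\ell$ of the $\min\{\mu_h,|M|\}$ nearest points of $x$ are sampled. The expected number is at most $g^h\ell$. The upper bound can fail only if $|M|\ge4\mu_h$ and fewer than $2g^h\ell$ of the $4\mu_h$ nearest points are sampled. Here the expected number is $4g^h\ell$. Finally, $\mathbb E|Q|\le15b^2\ell$. By Chernoff bounds, each of these $8|M|+1$ bad events has probability at most $e^{-\ell/3}$. ∎

**Targets.** We thin out the sample greedily, as in the construction of density nets [5]. If $|Q|<2\ell$, there are no targets. Otherwise, let $N(x)$ be the $2\ell$ points of $Q$ nearest to $x$. Process the points $x\in Q$ by increasing $t_0(x)$. Make $x$ a **target** if $N(x)$ is disjoint from $N(p)$ for every earlier target $p$. There are at most $15b^2$ targets, and

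$$\text{every } x\in Q \text{ has a target within distance } 2t_0(x). \tag{2}$$

The **core** of a target $p$ is $M\cap B(p,t_0(p))$. The target is **regular** if $t_3(p)$ is finite and the following conditions hold.

- **(R1)** $\mathrm{cl}_u(p)\ge16\,t_3(p)$.
- **(R2)** For $0\le h\le3$, we have $|M\cap B(p,t_h(p))|\ge\mu_h$ and $|M\cap B(p,16\,t_h(p))|\le\mu_{h+1}/2$.

These conditions are tested by exact counting, so we can rely on them even when the sample is not faithful. By (R1), all the balls in (R2) lie in $B_u$. Hence (R2) also holds with $S_s$ in place of $M$. By (R2), $t_{h+1}(p)>16\,t_h(p)$ for $h\le2$.

**Children.** A cell $v$ on level $i-1$ **suits** a regular target $p$ if
$$t_1(p)\le R_v\le2t_3(p)\quad\text{and}\quad d(y,p_v)\le R_v/4\ \text{ for some } y \text{ in the core of } p.$$
The cell $u$ takes one suitable child for each regular target and ignores all other targets. The wide range of permitted radii will allow us to reuse existing cells.

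**Lemma 3.2.** *If $v$ suits a regular target $p$ of $u$, then $B_v\subseteq B_u$ and $|M\cap B_v|\le bm/2$.*

*Proof.* We have $d(p,p_v)+R_v\le t_0(p)+\frac54R_v\le3t_3(p)$, so $B_v\subseteq B(p,3t_3(p))$. Apply (R1), and (R2) with $h=3$. ∎

**Invariants.** After batch $\tau$, consider any version reachable from the newest version of the root. Let it belong to a cell $u$ on level $i$.

- **(I1)** The log of $u$ has at most $9b^2m_i$ entries, and it includes the insertion of every point of $S_\tau\cap B_u$.
- **(I2)** If $i\ge2$, the children in this version were chosen as above, from a set $M$ with $|M\,\triangle\,(S_\tau\cap B_u)|<m_{i-1}$.

### 3.3 The Query Algorithm

```
Algorithm 1: NearestNeighbors(q, k)

1  start at the newest version of the root
2  while the current version has children:
3      move to the child version whose cell maximizes the clearance of q
4  for each cell u on this path, from the last one back to the root:
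5      A ← the current points in the log of u within distance cl_u(q) of q
6      if |A| ≥ k: return the k points of A nearest to q
```

The next lemma shows that the descent in Alg. 1 keeps a large neighborhood of $q$ inside the current cell. It is the only place where expansion is used. Write $S=S_\tau$.

**Lemma 3.3.** *Consider a reachable version of a cell $u$ on level $i\ge2$ whose children were chosen with a faithful sample. Suppose that $m_{i-1}\ge\rho(q)$ and $\mathrm{cl}_u(q)\ge r_S(q,5m_i)$. Then some child $v$ satisfies $\mathrm{cl}_v(q)\ge r_S(q,5m_{i-1})$.*

*Proof.* Use the notation of Sec. 3.2, and let $\delta_h=r_S(q,5\mu_h)$ for $0\le h\le4$. These radii are finite because $5m_L\le n/2$. For $h\le3$, Lemma 2.1 gives
$$|S\cap B(q,203\delta_h)|\le5c^8\mu_h<5\mu_{h+1}.$$
In particular, $203\delta_3<\delta_4\le\mathrm{cl}_u(q)$, so all these balls lie in $B_u$. By (I2), for $h\le3$,

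$$|M\cap B(q,\delta_h)|\ge4\mu_h,\qquad |M\cap B(q,203\delta_h)|\le5c^8\mu_h+m\le\mu_{h+1}/2. \tag{3}$$

*There is a target near $q$.* Take any $x_0\in M\cap B(q,\delta_0)$. By (3) and faithfulness, $t_0(x_0)\le2\delta_0$. Thus $B(x_0,2\delta_0)$ contains at least $2\ell$ points of $Q$. Any one of them, say $x$, satisfies $t_0(x)\le4\delta_0$ and $d(x,q)\le3\delta_0$. By (2), some target $p$ has $d(p,q)\le11\delta_0$.

*This target is regular.* By (3) and faithfulness, $t_h(p)\le11\delta_0+\delta_h\le12\delta_h$. Therefore
$$d(p,q)+16\,t_h(p)\le203\delta_h.$$
For $h=3$ this gives (R1). Together with (3), it gives the upper bounds in (R2). The lower bounds follow from faithfulness.

*Its child has large clearance.* The ball $B(p,t_1(p))$ holds at least $\mu_1$ points of $M$. By (3) it is not contained in $B(q,203\delta_0)$, so $t_1(p)>192\delta_0$. Every point of the core of $p$ is within $23\delta_0$ of $q$. The child $v$ that suits $p$ therefore satisfies
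$$\mathrm{cl}_v(q)\ge\tfrac34R_v-23\delta_0\ge\tfrac34t_1(p)-23\delta_0\ge\delta_0.\qquad∎$$

**Theorem 3.4.** *Under (I1) and (I2), Alg. 1 is correct for every $q$ and every $k\le|S|$. If all samples are faithful, it takes $O(b^3(\log n+k+\rho(q)))$ work.*

*Proof.* By (I1), the set $A$ consists of all points of $S$ within distance $\mathrm{cl}_u(q)$ of $q$. Any returned answer is therefore exact. At the root $A=S$, so an answer is returned.

Let $j$ be the lowest level with $m_j\ge\max\{k,\rho(q)\}$, or $j=L$ if there is none. Then $m_j\le b\max\{\ell,k,\rho(q)\}$. If $j<L$, apply Lemma 3.3 repeatedly, starting at the root. The path reaches level $j$ with clearance at least $r_S(q,5m_j)\ge r_S(q,k)$. So in all cases the algorithm returns on level $j$ or below.

The descent takes $O(b^2L)$ work. The scanned logs have total length $O(b^2m_j)$, and line 6 uses linear-time selection. ∎

## 4 Parallel Construction and Batch Updates

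Construction is the first batch of an epoch, so one algorithm handles both tasks.

### 4.1 The Update Algorithm

A batch is processed from the root downward. For each cell $u$, let $\mathit{last}(u)$ be the time of its latest visit, initially 0. To *visit* $u$ at time $\tau$ is to give it the net change in its ball,
$$D_u=(S_\tau\,\triangle\,S_{\mathit{last}(u)})\cap B_u.$$
The visit is *quiet* if $D_u=\emptyset$. A cell that no parent requests is not visited and simply falls behind.

From time to time a cell is **refreshed**, which means that it chooses its children again. The **age** of a cell is the number of its refreshes so far. On level 1, a refresh only increments the age. Alg. 2 gives the details. Its steps are separated by barriers.

```
Algorithm 2: Update(batch τ)

1  record the insertion and deletion times; request a visit of the root
2  for i ← L down to 1:
3      keep one request for each cell, using test-and-set
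4      parallel for each requested cell u:
5          append the events of D_u to the log of u;  last(u) ← τ
6          if D_u ≠ ∅:
7              allocate a new version of u
8              if  (a) age(u) = 0, or
                   (b) the log of u has gained at least m_{i-1} entries
                       since its last refresh, or
                   (c) some child of u has age at least 3b:
9                  age(u) ← age(u) + 1                        // refresh
10                 if i ≥ 2: read M = S_τ ∩ B_u from the log,
                             and compute its regular targets
11     if i ≥ 2: run Assign on all targets from line 10; the new children
                 of a refreshed cell are the cells taken by its targets
12     parallel for each requested u with D_u ≠ ∅, and each child v of u:
13         compute D_v and request a visit of v
14 for each cell with a new version: point that version to the newest
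   versions of the children, and bookmark the end of each child's log
```

Versions are needed because cells are shared. Suppose that points are inserted into $B_u$ and deleted again while $u$ is not being visited. Meanwhile, a descendant of $u$ may be reached through another parent and adapt to these points. The next visit of $u$ is quiet and repairs nothing, but the old version of $u$ still leads to a correct structure.

### 4.2 Reusing and Creating Cells

It remains to find a suitable cell for each regular target. Every point $y$ has a **label** for each level, initially empty, that points to a cell near $y$. Targets use labels to discover existing cells.

When no existing cell can be used, many overlapping parents may want nearly the same new cell. If each created its own copy, the duplicates would multiply from level to level. Alg. 3 merges most of these requests in one round. A point that is a target of several parents counts as a separate target for each of them.

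```
Algorithm 3: Assign(regular targets that need cells on level j)

1  each target p inspects the level-j labels of the points in its core
2      if one is a cell v with age(v) ≤ b and t_1(p) ≤ R_v ≤ 2 t_3(p),
       then p takes such a cell; otherwise p is unserved
3  Y ← the union of the cores of the unserved targets
4  mark each point of Y independently with probability λ/m_j, where λ = 4 ln b
5  each unserved target picks a marked point of its core, if there is one
6  targets that pick the same point form a group;
   every other unserved target forms a group by itself
7  in each group, one member p' creates a cell with center p' and
   radius t_2(p'), and all members take this cell
8  give each y ∈ Y a new level-j label: the cell taken by some
   unserved target whose core contains y
```

A test-and-set on the relevant point selects who tosses its coin on line 4, who creates the cell on line 7, and who writes the label on line 8.

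### 4.3 Correctness

**Lemma 4.1.** *Every target takes a cell that suits it. If $y$ has label $v$, then $d(y,p_v)\le R_v/4$.*

*Proof.* We use induction on the calls to Alg. 3. For a cell taken on line 2, the first claim follows from the second.

Now let $p$ take the cell $v$ created by $p'$, where possibly $p=p'$. Their cores intersect, so $d(p,p')\le t_0(p)+t_0(p')$. We claim that $t_h(p)<t_{h+1}(p')$ for $h\le2$. Otherwise,
$$B(p',t_{h+1}(p'))\subseteq B(p,3t_h(p)).$$
By (R2), the first ball holds at least $\mu_{h+1}$ points of $S_\tau$ and the second at most $\mu_{h+1}/2$, a contradiction. The same claim holds with $p$ and $p'$ exchanged.

Hence $t_1(p)<R_v=t_2(p')<t_3(p)$. Moreover, every $y$ in the core of $p$ satisfies
$$d(y,p')\le2t_0(p)+t_0(p')\le3t_1(p')\le R_v/4.$$
This proves both claims. ∎

**Lemma 4.2.** *On line 13 of Alg. 2, the set $D_v$ is obtained by filtering*

- *$M$ and the log of $v$, if $u$ is refreshed in this batch;*
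- *$D_u$ and the part of the log of $v$ after the bookmark of $u$, otherwise.*

*Proof.* Membership in $D_v$ can be tested in constant time. We show that each point of $D_v$ is found exactly once. Recall that $B_v\subseteq B_u$ by Lemmas 3.2 and 4.1.

In the first case, a point of $D_v$ inserted after $\mathit{last}(v)$ appears in $M$ and not in the log. A point of $D_v$ deleted after $\mathit{last}(v)$ appears once in the log and not in $M$.

In the second case, let $\sigma$ be the time of the previous non-quiet visit of $u$. Then $D_u=(S_\tau\triangle S_\sigma)\cap B_u$. The child $v$ was visited and bookmarked at time $\sigma$, so $\sigma\le\mathit{last}(v)<\tau$. Let $x\in D_v$. If its membership in the data set is the same at times $\sigma$ and $\mathit{last}(v)$, then $x\in D_u$ and $x$ has no entry after the bookmark. Otherwise, $x$ has one entry after the bookmark and $x\notin D_u$. ∎

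**Lemma 4.3.** *A non-root cell on level $i$ has age at most $3b$, and its ball holds at most $bm_i$ points whenever it is visited. The root holds at most $15bm_L$ points. Invariants (I1) and (I2) hold after every batch.*

*Proof.* Consider a non-quiet visit of a cell $u$ on level $i\ge2$ at time $\tau$, and let $M$ be the set used in its latest refresh. By condition (b), after this visit

$$|M\,\triangle\,(S_\tau\cap B_u)|<m_{i-1}. \tag{4}$$

By Lemma 3.2, each child then holds at most $bm_{i-1}/2+m_{i-1}\le bm_{i-1}$ points. Non-root cells are visited only in this way. The root holds at most $3n/2<15bm_L$ points.

A requested child was either just chosen, with age at most $b$, or retained, with age below $3b$. It is visited at most once per batch, so its age never exceeds $3b$.

For a non-root cell on level $i$, a visit with a refresh appends at most $2bm_i$ entries. The subsequent visits before the next refresh append fewer than $m_{i-1}$ in total. So its log has at most $3b(2b+1)m_i\le9b^2m_i$ entries. The log of the root has at most $U<15bm_L\le9b^2m_L$ entries.

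Call a version of $u$ created at time $\sigma$ *valid at $\tau$* if $S_\sigma\cap B_u=S_\tau\cap B_u$. By induction on the visits of a cell, its newest version is valid at the time of its latest visit. A version created at time $\sigma$ therefore points to versions that are valid at $\sigma$. Their balls are contained in its own, so if it is valid at $\tau$, they are too. The root is visited in every batch, and hence all reachable versions are valid at $\tau$.

A version satisfies (I1) and (I2) when it is created, by line 5 and (4). It then satisfies them at every later time at which it is valid. ∎

## 5 Analysis of the Update Algorithm

Nothing in this section assumes bounded expansion. The work and span bounds also do not depend on the samples being faithful.

### 5.1 A Charging Lemma for Arbitrary Metrics

We will show that a point is relabeled only after many events have occurred near it. The next lemma bounds how often this can happen, summed over all points.

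Fix integers $K,m\ge1$. A **window** consists of a center $y$, a radius $R>0$ and a time interval $(s,e]$ such that

- $y\in S_s\cap S_e$;
- $|S_s\cap B(y,6R)|\le K$;
- at least $m$ events during $(s,e]$ are located in $B(y,R)$.

**Lemma 5.1.** *Consider any sequence of batches with at most $U$ events in any metric space. Take a family of windows in which windows with the same center have disjoint intervals. The family has at most $(5K/m+1)\,U$ members.*

One event can lie in arbitrarily many windows. The idea is that the centers of the small windows are then recent insertions from the viewpoint of the large ones. The large windows have thus already seen events at nearly the same location, and they gain little from another.

*Proof.* For a window with center $y$ and radius $R$, give an event located at $x$ the weight
$$w(x)=\min\{1,\ \max\{0,\ 2-d(x,y)/R\}\}.$$
This function is $(1/R)$-Lipschitz. Process the events in order of time, breaking ties arbitrarily. The *score* of a window is the sum of the $m$ largest weights among the events of its interval processed so far, padded with zeros. Every score rises from 0 to $m$. It suffices to show that one event raises the sum of all scores by at most $5K+m$.

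Fix an event located at $z$ at time $\tau$. List the windows whose scores it raises, with centers $y_j$, intervals $(s_j,e_j]$ and radii $R_1\le R_2\le\cdots$. Each satisfies $s_j<\tau\le e_j$ and $d(z,y_j)<2R_j$. The centers are therefore distinct, and all belong to $S_{\tau-1}$.

*For any $a>0$, at most $K$ listed windows have radius in $[a,2a)$.* Among these windows, let the $j$-th have the latest start. All their centers belong to $S_{s_j}$, and all are within $2R_j+4a\le6R_j$ of $y_j$. So there are at most $K$ of them.

*Let $T=K+m$. For $j>T$, the $j$-th score rises by at most $2R_T/R_j$.* The points $y_1,\dots,y_T$ are within $2R_T$ of $z$, and hence within $4R_j$ of $y_j$. At most $K$ of them belong to $S_{s_j}$. Thus at least $m$ of them were inserted during $(s_j,\tau-1]$. In the $j$-th window, each of these insertions has weight at least $w(z)-2R_T/R_j$. The $m$-th largest weight is therefore already at least this value, which proves the claim.

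The first $T$ scores rise by at most 1 each. Group the remaining windows by the ranges $[2^hR_T,2^{h+1}R_T)$ of their radii. The total increase is at most
$$T+\sum_{h\ge0}K\cdot2^{1-h}=5K+m.\qquad∎$$

### 5.2 The Number of Refreshes

**Lemma 5.2.** *If a cell $u$ on level $i$ has consecutive refreshes at times $s<e$, then at least $m_{i-1}$ events during $(s,e]$ are located in $B_u$.*

*Proof.* We use induction on $i$. If the second refresh is caused by condition (b), the new log entries are such events. This covers level 1.

Otherwise, some child $v$ has reached age $3b$. It had age at most $b$ when it was chosen, and so at most $b+1$ at the end of batch $s$. It was therefore refreshed at least $2b-1\ge b+1$ times during $(s,e]$. By induction, at least $b\,m_{i-2}=m_{i-1}$ events during $(s,e]$ are located in $B_v\subseteq B_u$. ∎

**Lemma 5.3.** *For each level $j<L$, the sets $Y$ in Alg. 3 have total size at most $bU$ over the epoch.*

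*Proof.* Let $m=m_j$ and $\mu_h=g^hm$. Each occurrence of a point in $Y$ gives it a new label, and at most $U$ of these are first labels.

Suppose that $y$ receives label $v$ at time $s$ and its next label at time $e$. The cell $v$ was created at time $s$ by a regular target, so

$$|S_s\cap B_v|\ge\mu_2,\qquad|S_s\cap B(p_v,16R_v)|\le\mu_3/2. \tag{5}$$

At time $e$, some regular target $p$ with $y$ in its core rejected $v$. By Lemma 4.1, $d(p,p_v)\le t_0(p)+R_v/4$. There are three possible reasons for the rejection. In each case, at least $m$ events during $(s,e]$ are located in $B_v$.

- *The age of $v$ exceeds $b$.* Lemma 5.2 gives at least $b\,m_{j-1}=m$ events.
- *$R_v<t_1(p)$.* Then $B_v\subseteq B(p,16t_1(p))$, so $|S_e\cap B_v|\le\mu_2/2$. By (5), there were at least $\mu_2/2\ge m$ deletions.
- *$R_v>2t_3(p)$.* Then $d(p,p_v)+t_3(p)\le R_v$, so $B_v\supseteq B(p,t_3(p))$ and $|S_e\cap B_v|\ge\mu_3$. By (5), there were at least $\mu_3/2\ge m$ insertions.

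Since $d(y,p_v)\le R_v/4$, we have $B_v\subseteq B(y,2R_v)$ and $B(y,12R_v)\subseteq B(p_v,16R_v)$. Hence the center $y$, the radius $2R_v$ and the interval $(s,e]$ form a window with $K=\mu_3/2$. The windows of one point have disjoint intervals. By Lemma 5.1, the total number of labelings is at most $U+(\frac52g^3+1)U\le bU$. ∎

**Lemma 5.4.** *Let $F_j$ be the number of refreshes on level $j$ during the epoch. Then $\mathbb E F_j\le6\lambda b^2U/m_j$.*

*Proof.* For the root, Lemma 5.2 gives $F_L\le1+U/m_{L-1}\le2bU/m_L$.

Let $j<L$. In one call to Alg. 3, the number of new cells is at most the number of marked points plus the number of unserved targets whose core has no marked point. Condition on everything before line 4. The expected number of marked points is $\lambda|Y|/m_j$. A core has at least $m_j$ points by (R2), so it has no marked point with probability at most $e^{-\lambda}=b^{-4}$.

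There are at most $15b^2F_{j+1}$ targets over the epoch, and each cell is refreshed at most $3b$ times. Lemma 5.3 now gives
$$\mathbb EF_j\le3b\left(\frac{\lambda bU}{m_j}+\frac{15}{b^2}\,\mathbb EF_{j+1}\right)\le\frac{3\lambda b^2U}{m_j}+\mathbb EF_{j+1}.$$
Since $m_{j+1}=bm_j$, the claim follows by downward induction. ∎

### 5.3 Proof of Theorem 1.1

**Cost of a Refresh.** Consider a cell on level $i$. Reading $M$ and sampling $Q$ are filters. The sets $N(x)$ and the radii $t_h(x)$ are computed for all $x\in Q$ in parallel, each by sequential linear-time selection. This takes $O(|Q|^2)$ work and $O(|Q|)$ span, where $|Q|\le30b^2\ell$.

The targets are found in at most $15b^2$ rounds. Each round selects the remaining point $p$ with the smallest $t_0$ and removes every $x$ for which $N(x)$ meets $N(p)$. A round also takes $O(|Q|^2)$ work and $O(|Q|)$ span.

For each target, the regularity test, its part of Alg. 3, and the computation of $D_v$ take a constant number of parallel passes over $M$ and the log of one child. Altogether, a refresh takes $c^{O(1)}(m_i+\ell^2)$ work and $c^{O(1)}\log n$ span.

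**Cost Between Refreshes.** Charge a quiet visit or a duplicate request to the parent that issued it. Now consider the other visits of a cell after one refresh and before the next, or before the end of the epoch. Their sets $D_u$ are nonempty and have total size below $m_{i-1}$. Because of the bookmarks, they read each entry in the log of each child at most once. By Lemmas 4.2 and 4.3, their total work is $c^{O(1)}m_i$. We charge this to the preceding refresh.

**Total Work and Space.** Initializing the labels takes $O(L)$ work per inserted point. By Lemma 5.4 and $m_i=b^i\ell$, the expected work of the epoch is
$$c^{O(1)}\sum_{i=1}^L\frac{U}{m_i}\,(m_i+\ell^2)=c^{O(1)}\,U\,(L+\ell)=c^{O(1)}\,n\log n.$$
This also covers allocating every log at its maximum length, and it bounds the expected space. As explained in Sec. 2, the amortized update bound follows.

**Span.** A batch issues at most $(15b^2)^L=n^{O(1)}$ requests on each level. Each level therefore takes $c^{O(1)}\log n$ span, and there are $L=O(\log n)$ levels. This bound holds in the worst case.

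**Queries.** Each sample uses fresh random choices, so Lemma 3.1 applies conditioned on the entire past, including the choices of the adversary. Since $b\le n$, Lemma 5.4 bounds the expected number of samples by $n^{O(1)}$. The probability that any sample in the epoch is not faithful is thus at most $n^{O(1)}e^{-\ell/3}$. This is at most $n^{-\gamma}$ for a large enough constant $C$. Lemma 4.3 and Thm. 3.4 complete the proof. ∎

## 6 A Lower Bound

We now show that the construction cost cannot be avoided, even if queries may take polynomial time. The instance is a random tree metric. Related black-box lower bounds appear in [14, 19].

**Theorem 6.1.** *Let $n\ge400$ and let $a$ be an integer with $4\le a\le\sqrt n$. There is a distribution on $n$-point sets $S$ and queries $q$ for which (1) holds whp with $c=O(a)$ and $\rho=O(\log n)$, and which has the following property. Any algorithm that evaluates at most $(an\log_an)/192$ distances in preprocessing, and at most $\sqrt n/10$ in the query, finds the nearest neighbor with probability at most $1/2$.*

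*Proof.* The points are independent uniform infinite strings over an alphabet of size $a$. Two strings whose longest common prefix has length $j$ are at distance $2^{-j}$. The query is a copy of a uniformly random data point $x^*$. The number of other points within $2^{-j}$ of $q$ is binomial with mean $(n-1)a^{-j}$. Chernoff bounds for $j\le\lceil\log_an\rceil$ give (1).

Let $h=\lfloor\frac12\log_an\rfloor\ge\frac14\log_an$. The preprocessing makes at most $E=anh/48$ evaluations. We answer them by testing single symbols. Each string has a *public* prefix, initially empty.

To evaluate $d(x,y)$ for $x\ne y$, first check whether the public prefixes contain a mismatch, which determines the answer. If they do not, test $x$ and $y$ for equality at the first position that is not public in both. A failed test determines the answer. After a successful test, make that position public in both strings and repeat. A symbol also becomes public once it has failed at least $a/2$ tests.

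Conditioned on the history and on all other symbols, a non-public symbol is uniform over at least $a/2$ values. So each test succeeds with probability at most $2/a\le1/2$. There are at most $E$ failures, and hence at most $4E/a$ successes in expectation. The expected number of public symbols is therefore at most
$$2\cdot\frac{4E}a+\frac{2E}{a/2}=\frac{nh}4.$$
Call a string *hidden* if fewer than $h$ of its symbols are public. Then $x^*$ is hidden with probability at least $3/4$. No symbol of a hidden string beyond position $h$ has been examined.

Condition on the history, the algorithm's random choices, and the first $h$ symbols of all strings. For each prefix $w$ of length $h$, let $q_w$ be $w$ followed by fresh random symbols. Run the query algorithm on $(S,q_w)$ within its budget. It touches or outputs at most $\sqrt n/5+1$ data points.

If $x^*$ is hidden and has prefix $w$, replacing $x^*$ by $q_w$ produces an instance with the correct conditional distribution. The run is unchanged unless it touches $x^*$. So the algorithm can succeed only if the original run touches or outputs $x^*$. Summing over all prefixes, the success probability is at most
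$$\frac14+\frac{a^h(\sqrt n/5+1)}n\le\frac14+\frac15+\frac1{\sqrt n}\le\frac12.\qquad∎$$

Taking $a=4$ shows that $\Omega(n\log n)$ construction work, and hence $\Omega(\log n)$ amortized work per insertion, is necessary for every sufficiently large constant $c$. Taking $a=n^\varepsilon$ for a small $\varepsilon>0$ shows that $c$ must be a parameter of the construction. No preprocessing with near-linear work gives the query bound of Thm. 1.1 for all $c$ at once.

## 7 Applications

In this section $c$ is a constant. Queries do not modify the structure, so any number of them can run in parallel. With parallel filters and randomized selection, each has $O(\log^2n)$ span *whp*.

**$k$-NN Graph Construction.** Build the structure and ask a $(k+1)$-NN query at every point. For any input, this takes
$$O\Big(n\log n+kn+\sum_{p\in S}\rho(p)\Big)$$
expected work and $O(\log^2n)$ span *whp*. Under constant expansion the work is $O(n\log n+kn)$, compared with $O(kn\log k\log n)$ in [8].

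**Bichromatic Closest Pair.** Build the structure on one color class and query the points of the other. With $n$ points in total, this takes $O(n\log n+\sum_q\rho(q))$ expected work and $O(\log^2n)$ span *whp*.

**Range Queries.** To report $S\cap B(q,r)$, descend as in Alg. 1 and scan the lowest cell on the path with clearance at least $r$. If the output has size $k$, then $r<r_S(q,k+1)$. The proof of Thm. 3.4 gives $O(\log n+k+\rho(q))$ work *whp*.

**Snapshots.** Versions are immutable, logs only grow, and points carry timestamps. Hence Alg. 1 can be run on any earlier set $S_\tau$ of the epoch with the same bound, by starting at the root version of time $\tau$.

## 8 Related Work

**NNS Algorithms.** The closest results are those of Karger and Ruhl [17] and Ding et al. [8]. Under global constant expansion, Hildrum et al. [16] give a sampling structure with linear space. Krauthgamer and Lee [18] state $O(\log n+k)$ queries and sequential updates for navigating nets. Elkin and Kurlin [10] prove $O((\log n+k)\log k)$ queries for compressed cover trees. Searches in net-based structures inspect only net points near the query, but the nets must be built for the entire data set.

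For metrics of bounded doubling dimension, approximate search can be done with near-linear construction [14] and logarithmic sequential updates [7]. Oh and Shin [21] give massively parallel decompositions for these metrics. Those results concern approximation under a global hypothesis, and Thm. 1.1 does not subsume them. Gottlieb and Krauthgamer [12] study sets that become doubling after a few points are removed. Hildrum et al. [15] use local growth rates for object location in networks. We know of no earlier structure for general metrics that combines near-linear construction on every input with logarithmic exact queries under expansion at the query alone.

**Techniques.** Covering the data by overlapping neighborhoods of sampled points follows Clarkson [6] and Cayton [4]. Our levels resemble shallow cuttings [20], and choosing radii by rank follows [17]. The greedy choice of targets [5], the versioning by path copying [9], and global rebuilding [22] are standard. Fan [11] bounds the changes to approximate nearest neighbor distances per update in terms of the aspect ratio. Lemma 5.1 is an amortized statement of a similar kind, with no such dependence.

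## 9 Conclusion

We have shown that logarithmic exact nearest neighbor search needs bounded expansion only at the query point. On every metric space, the required structure can be built and updated with optimal work and $O(\log^2n)$ span.

Several questions remain. Our dependence on $c$ is far from the lower bound, since the factor $b^3$ in Thm. 3.4 is $\Theta(c^{96})$. A practical implementation would need much smaller parameters. It is also open whether the same guarantees are possible with linear space, or with worst-case rather than amortized update work.
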